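\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\title{Survival in a wedge by the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cox, Mari\'c and Schinazi that the
supercritical contact process on $\Z$ survives in space-time wedges. It uses
the law of large numbers for the edge, the crossing of nearest-neighbor paths
and Birkhoff's theorem, and needs no block construction or exponential estimate.
We also recover their coupling with the stationary process and their weak
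coexistence result for the grass-bushes-trees model.
\end{abstract}

\section{Introduction}

In Harris's contact process \cite{Ha} on $\Z$, a set $\xi_t\subset\Z$ of
infected sites evolves by two rules: each infected site recovers at rate $1$,
and it infects each of its two neighbors at rate $\lambda$. Write $\xi^A_t$ for
the process started from $A$, abbreviate $\xi^{\{0\}}_t$ to $\xi^0_t$, and put
\[
\theta=P(\xi^0_t\neq\emptyset\text{ for all }t\ge0),\qquad
\lambda_c=\inf\{\lambda:\theta>0\}.
\]
We take $\lambda>\lambda_c$ throughout, so that $\theta>0$. The law of
$\xi^\Z_t$ converges to the upper invariant measure $\nu$. Let $r_t$ be the
rightmost infected site when the initial set is $(-\infty,0]\cap\Z$, and $l_t$
the leftmost one when it is $[0,\infty)\cap\Z$. There is a constant
$\alpha=\alpha(\lambda)$ such that
\begin{equation}\label{edge}
\lim_{t\to\infty}\frac{r_t}{t}=\alpha
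\quad\text{and}\quad
\lim_{t\to\infty}\frac{l_t}{t}=-\alpha\quad\text{a.s.}
\end{equation}
This is Durrett's application of the subadditive ergodic theorem \cite{Du}; see
Theorem~VI.2.19 of \cite{Li}. Chapter~VI of \cite{Li} also shows that $\alpha$
is finite, positive and strictly increasing on $(\lambda_c,\infty)$.

For $M\ge0$ consider the wedge
\[
\cW=\cW(\alpha_l,\alpha_r,M)
=\{(x,t)\in\Z\times[0,\infty):\alpha_lt\le x\le M+\alpha_rt\},
\]
where
\begin{equation}\label{speeds}
\lambda>\lambda_c\quad\text{and}\quad
-\alpha(\lambda)<\alpha_l<\alpha_r<\alpha(\lambda).
\end{equation}
The restricted process $\xi^\cW_t$ starts from $[0,M]\cap\Z$ and follows the
same two rules, except that every space-time point outside $\cW$ is kept
healthy. Our purpose is to give a simple proof of the main theorem of Cox,
Mari\'c and Schinazi \cite{CMS}. They state it for $\alpha_l>0$; the sign plays
no role below.

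\begin{teo}\label{survival}
Under \eqref{speeds},
\[
\lim_{M\to\infty}P(\xi^\cW_t\ne\emptyset\text{ for all }t\ge0)=1.
\]
\end{teo}

We prove it by finding one infection path with asymptotic speed
$v\in(\alpha_l,\alpha_r)$. Call a point of the line $x=vt$ good if it is
infected from the infinite past and its own descendants spread to both sides of
the line, at a bounded speed. Since paths cannot cross without meeting, each
good point infects the next. By the ergodic theorem the gaps between good points
are sublinear, so the resulting path stays within $o(t)$ of the line.

The same paths give the second theorem of \cite{CMS}. Let
$l^\cW_t=\min\xi^\cW_t$ and $r^\cW_t=\max\xi^\cW_t$, and let $\xi^\nu_t$ be the
unrestricted process with initial law $\nu$.

\begin{teo}\label{equilibrium}
Under \eqref{speeds}, there is a coupling of $\xi^\cW_t$ and $\xi^\nu_t$ such
that, almost surely on the event that $\xi^\cW_t$ survives,
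\begin{equation}\label{growth}
l^\cW_t/t\to\alpha_l,\qquad r^\cW_t/t\to\alpha_r,
\end{equation}
\begin{equation}\label{couple}
\xi^\cW_t=\xi^\nu_t\cap[l^\cW_t,r^\cW_t]\quad\text{for all large }t,
\end{equation}
and $|\xi^\cW_t|\to\infty$.
\end{teo}

The application in \cite{CMS} concerns the grass-bushes-trees model $\zeta_t$ of
Durrett and Swindle \cite{DS}. Each site of $\Z$ is in state $0$ (grass), $1$
(bush) or $2$ (tree). Bushes and trees revert to grass at rate $1$. A bush turns
each neighboring $0$ into a $1$ at rate $\lambda_1$, and a tree turns each
neighboring $0$ or $1$ into a $2$ at rate $\lambda_2$.

\begin{cor}\label{gbt}
Let $\lambda_c<\lambda_2<\lambda_1$. Start with trees on the negative integers,
a bush at the origin and grass elsewhere. With positive probability the number
of bushes tends to infinity.
\end{cor}

\begin{rem}
(1) The proof of Theorem~\ref{survival} in \cite{CMS} assembles the
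parallelograms of Section~VI.3 of \cite{Li} into tilted blocks, fits the blocks
to the wedge, and compares with $1$-dependent oriented percolation. Hartarsky
and Szab\'o \cite{HS} prove percolation in cones for general oriented models in
every dimension, using the renormalization of Bezuidenhout and Grimmett
\cite{BG} and large deviation estimates. They credit the case of standard
oriented percolation to Couronn\'e's thesis. Our argument avoids these tools. It
relies on nearest-neighbor interaction in one dimension, and gives no rate of
convergence in $M$.

(2) The constructions closest to ours are for oriented percolation. Garet,
Gou\'er\'e and Marchand \cite{GGM} chain regeneration points along a dense set
of directions, using essential hitting times and their moment bounds, and they
join paths by means of the coupled zone. Saha \cite{Sa} obtains infinite open
paths with prescribed directions by a regeneration argument. Points with
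infinite progeny serve as break points in Kuczek \cite{Ku}, and points that
percolate both forward and backward appear in Wu and Zhang \cite{WZ}. The
crossing argument of Lemma~\ref{cross} is classical (see Section~VI.2 of
\cite{Li}). The use of Birkhoff's theorem to bound the gaps between good points
on a line is borrowed from the proof of the shape theorem in first-passage
percolation (see Chapter~2 of \cite{ADH}). Our contribution is the choice of
good points for which these last two ideas suffice, with no regeneration
structure.
\end{rem}

Section~\ref{graphical} sets up the graphical representation.
Theorem~\ref{survival} is proved in Section~\ref{proof1}, and
Sections~\ref{proof2} and~\ref{proof3} deduce Theorem~\ref{equilibrium} and
Corollary~\ref{gbt}.

\section{The graphical representation}\label{graphical}

We use Harris's construction with time running over all of $\R$. Independent
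Poisson processes place marks $\delta$ at each site at rate $1$, and arrows from
each site to each of its neighbors at rate $\lambda$. Almost surely no two marks
($\delta$'s or arrows) occur at the same time. An \emph{active path} on a time
interval $I$ is a right-continuous step function $\gamma:I\to\Z$ that jumps only
along arrows and has no $\delta$ at any point $(\gamma(t),t)$. Then $\xi^A_t$ is
the set of endpoints of active paths on $[0,t]$ that start in $A$. Likewise
$\xi^\cW_t$ is the set of endpoints of \emph{$\cW$-paths} on $[0,t]$, meaning
active paths whose graphs lie in $\cW$.

We recall three elementary properties of this construction.
\begin{itemize}
\item In bounded time, the active paths from a given point visit only finitely
many sites, because the extreme sites visited advance at rate at most $\lambda$.

\item Translation of the marks by $(a,b)\in\Z\times(0,\infty)$ preserves their
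law. It is mixing, hence ergodic, because marks in disjoint time intervals are
independent.

\item Let $\eta$ be the set of $x$ such that, for every $s<0$, some active path
on $[s,0]$ ends at $x$. This is a decreasing limit of sets distributed as
$\xi^\Z_{|s|}$, so it has law $\nu$. It is independent of the marks after time
$0$, and we take $\xi^\nu_t=\xi^\eta_t$. Reversing time and the arrows shows
that $P(0\in\eta)=\theta$.
\end{itemize}

\begin{lemma}\label{cross}
If $\gamma$ and $\pi$ are active paths on the same interval, then so are their
maximum $\gamma\vee\pi$ and their minimum $\gamma\wedge\pi$. Consequently, if
$\gamma_1,\pi,\gamma_2$ are active paths on $[s,t]$ with
$\gamma_1(t)\le\pi(t)\le\gamma_2(t)$, there is an active path on $[s,t]$ that
ends at $\pi(t)$ and always lies between $\gamma_1$ and $\gamma_2$.
\end{lemma}

\begin{proof}
Clearly $\gamma\vee\pi$ meets no $\delta$. When it jumps there is a single
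arrow, say from $x$ to $y$. If both paths follow this arrow, so does their
maximum. Otherwise one follows it and the other stays at a site $z$. As $x$ and
$y$ are adjacent, $x\vee z\ne y\vee z$ forces $z\le x\wedge y$, and again the
maximum jumps from $x$ to $y$. The minimum is treated symmetrically. For the
last assertion take $(\gamma_1\vee\pi)\wedge\gamma_2$.
\end{proof}

If $\xi^0_t\ne\emptyset$, the maximum of a path from $(0,0)$ to time $t$ and a
path from $(-\infty,0]\times\{0\}$ to $(r_t,t)$ joins $(0,0)$ to $(r_t,t)$.
Together with the mirror argument, this gives
\begin{equation}\label{edges0}
\min\xi^0_t=l_t\quad\text{and}\quad\max\xi^0_t=r_t
\qquad\text{on }\{\xi^0_t\ne\emptyset\}.
\end{equation}

\section{Proof of Theorem~\ref{survival}}\label{proof1}

Say that a path $\gamma$ has \emph{speed} $v$ if $\gamma(t)/t\to v$ as
$t\to+\infty$.

\begin{propo}\label{path}
Let $\lambda>\lambda_c$ and $|v|<\alpha$. Almost surely there is an active path
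$\gamma:\R\to\Z$ with speed $v$.
\end{propo}

\paragraph*{The good points.}
For $T>0$ let $G_T$ be the event that
\begin{itemize}
\item[(a)] $0\in\eta$;
\item[(b)] for all $t\ge T$, the set $\xi^0_t$ is nonempty and
$\min\xi^0_t\le vt\le\max\xi^0_t$;
\item[(c)] for all $t\ge0$, $\xi^0_t\subset[-T-2\alpha t,\,T+2\alpha t]$.
\end{itemize}
Almost surely on the event that $\xi^0_t$ survives, (b) and (c) hold once $T$ is
large enough. This follows from \eqref{edge}, \eqref{edges0} and the fact that
only finitely many sites are visited in bounded time. Condition (a) has
probability $\theta$ and is independent of (b) and (c). Hence
$P(G_T)\to\theta^2$ as $T\to\infty$, and we fix $T$ with $p=P(G_T)>0$.

Choose $a\in\Z$ and a real $b\ge T$ with $a=vb$, and put $z_n=(na,nb)$ for
$n\in\Z$. Call $n$ \emph{good} if $G_T$ occurs when $z_n$ is taken as the
space-time origin. By Birkhoff's theorem, almost surely the good integers have
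density $p$ on both half-lines. List them as
$\dots<n_{-1}<n_0\le0<n_1<n_2<\cdots$. Then $k/n_k\to p$ as $k\to\infty$, and so
\begin{equation}\label{gaps}
n_{k+1}/n_k\to1.
\end{equation}

\paragraph*{Joining the good points.}
Let $m<n$ be good. Since $(n-m)b\ge T$, condition (b) at $z_m$ provides active
paths $\gamma_1,\gamma_2$ on $[mb,nb]$, both starting at $z_m$, with
\[
\gamma_1(nb)\le na\le\gamma_2(nb).
\]
Condition (a) at $z_n$ provides an active path $\pi$ on $[mb,nb]$ that ends at
$z_n$. By Lemma~\ref{cross}, there is an active path from $z_m$ to $z_n$.

For each $k\in\Z$ join $z_{n_k}$ to $z_{n_{k+1}}$ in this way. (There are
finitely many active paths between them; taking their maximum makes the choice
measurable.) Concatenation gives an active path $\gamma:\R\to\Z$. If $k\ge1$ and
$n_kb\le t\le n_{k+1}b$, then (c) at $z_{n_k}$ and $|v|<\alpha$ give
\[
\frac{|\gamma(t)-vt|}{t}\le\frac{T+3\alpha\,(n_{k+1}-n_k)\,b}{n_kb}.
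\]
By \eqref{gaps} the right side tends to $0$, which proves
Proposition~\ref{path}.\qed

\paragraph*{Survival in the wedge.}
Apply Proposition~\ref{path} with $v\in(\alpha_l,\alpha_r)$. The path $\gamma$
has speed $v$ and is bounded on bounded intervals, so
\[
P\bigl(\alpha_lt-K\le\gamma(t)\le\alpha_rt+K\text{ for all }t\ge0\bigr)\to1
\quad\text{as }K\to\infty.
\]
Take $K=\lfloor M/2\rfloor$ and translate all marks $K$ sites to the right,
which does not change their law. On the event above, $\gamma+K$ is an infinite
$\cW$-path for the translated marks. This proves Theorem~\ref{survival}.\qed

\section{Proof of Theorem~\ref{equilibrium}}\label{proof2}

We first note that the path of Proposition~\ref{path} can be placed on a chosen
side of a line. If $|v|<\alpha$ and $w>v$, then almost surely
\begin{equation}\label{side}
\text{some active path $\gamma:\R\to\Z$ has speed $v$ and satisfies }
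\gamma(s)\le ws\text{ for all }s\ge0.
\end{equation}
Indeed, the path constructed with $(-K,0)$ as origin obeys this bound with
probability tending to $1$ as $K\to\infty$. From now on we work on the event
that $\xi^\cW_t$ survives.

Let $v\in(\alpha_l,\alpha_r)$ and take $\gamma$ as in \eqref{side} with
$w=\alpha_r$. For any $t$ there is a $\cW$-path $\pi$ on $[0,t]$, and
$\pi\vee\gamma$ is again a $\cW$-path. Hence
\[
\gamma(t)\le r^\cW_t\le M+\alpha_rt.
\]
Letting $v$ increase to $\alpha_r$ along a sequence gives
$r^\cW_t/t\to\alpha_r$. Reflection in space gives the other half of
\eqref{growth}.

Next let $x\in\xi^\nu_t\cap[l^\cW_t,r^\cW_t]$. Apply Lemma~\ref{cross} to an
active path on $[0,t]$ ending at $x$ and to $\cW$-paths ending at $l^\cW_t$ and
$r^\cW_t$. The resulting path lies between two $\cW$-paths, so it is a
$\cW$-path, and $x\in\xi^\cW_t$.

For the opposite inclusion, use \eqref{side} to find an active path
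$\gamma:\R\to\Z$ with speed in $(\alpha_r,\alpha)$ and $\gamma(0)\le0$. Note
that $\gamma(0)\in\eta$, and that $\gamma(t)>M+\alpha_rt$ for all large $t$. For
such $t$, if a $\cW$-path $\pi$ ends at $(x,t)$, then $\pi\wedge\gamma$ runs
from $(\gamma(0),0)$ to $(x,t)$. Thus $\xi^\cW_t\subset\xi^\nu_t$, and
\eqref{couple} follows.

Finally, take $m$ paths from Proposition~\ref{path} with distinct speeds in
$(\alpha_l,\alpha_r)$. By \eqref{growth}, at all large times they occupy $m$
distinct sites of $\xi^\nu_t\cap[l^\cW_t,r^\cW_t]$. Since $m$ is arbitrary,
\eqref{couple} gives $|\xi^\cW_t|\to\infty$.\qed

\section{Proof of Corollary~\ref{gbt}}\label{proof3}

As in \cite{CMS}, build $\zeta_t$ from the marks with $\lambda=\lambda_1$.
Bushes may use every arrow, while each arrow is independently available to trees
with probability $\lambda_2/\lambda_1$. The trees then form a contact process
with parameter $\lambda_2$. An active path that starts at a bush and never meets
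a tree is occupied by bushes throughout.

Choose $\alpha(\lambda_2)<\alpha_l<\alpha_r<\alpha(\lambda_1)$. By \eqref{edge}
there is an integer $K\ge1$ such that, with probability at least $3/4$, trees
started from all the negative integers stay in $\{(x,t):x<K+\alpha_lt\}$. By
Theorems~\ref{survival} and~\ref{equilibrium} there is an integer $M$ such that,
with probability at least $3/4$, the size of the $\lambda_1$-process restricted
to $\cW+(K,0)$ tends to infinity. So, from any state with no trees in
$[0,\infty)$ and with bushes on all of $[K,K+M]$, the number of bushes tends to
infinity with probability at least $1/2$.

From the initial state of the corollary, $\zeta_1$ is such a state with positive
probability. It suffices that during $[0,1]$ there is no arrow from $-1$ to $0$,
there is no $\delta$ in $[0,K+M]$, and arrows from $j$ to $j+1$ occur in
succession for $j=0,\dots,K+M-1$. The Markov property at time $1$ completes the
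proof.\qed

\end{document}
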